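\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Dom}{{\bf D_f^m}}
\newcommand{\mm}{{\bf m}}
\newcommand{\pp}{{\bf p}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

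\title[Resolvent inequalities and noncommutative varieties]
{Resolvent inequalities and noncommutative varieties in polydomains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cV$ be a noncommutative variety in a regular polydomain, with universal model $S$. A theorem of Popescu identifies the elements $T$ of $\cV$, when the defining relations are homogeneous, with the unital completely positive maps $S_\alpha S_\beta^*\mapsto T_\alpha T_\beta^*$. For arbitrary relations, it identifies the pure elements with the $w^*$-continuous maps of this form. We give a short self-contained proof, based on a telescoping sum and a comparison of Neumann series. The original proof depends on the polydomain being radial. We do not use this property, and we show by a $2\times2$ example that it can fail. We also give short derivations of the accompanying theorems on dilations and characteristic functions.
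\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Universal models and Berezin kernels
\item[2.] Noncommutative varieties and completely positive maps
\item[3.] Dilations and characteristic functions
\end{enumerate}

\quad References
}

\section*{Introduction}

Fix $(n_1,\ldots,n_k)$ and $\mm=(m_1,\ldots,m_k)$ in $\NN^k$, where $\NN=\{1,2,\ldots\}$. Let $\FF=\FF_{n_1}^+\times\cdots\times\FF_{n_k}^+$ be the product of the free monoids on $n_1,\ldots,n_k$ generators, and let $|\alpha|$ be the total length of $\alpha\in\FF$. A \emph{tuple} is a family $T=\{T_{i,j}\}$, $1\le i\le k$, $1\le j\le n_i$, of bounded operators on a separable Hilbert space $\cH$. We put $T_\alpha=T_{1,\alpha_1}\cdots T_{k,\alpha_k}$, where $T_{i,\alpha_i}$ is the word $\alpha_i$ evaluated at $T_{i,1},\ldots,T_{i,n_i}$. The tuple is \emph{cross-commuting} if entries with different first indices commute; equivalently, $T_\alpha T_\beta=T_{\alpha\beta}$. The indeterminates $Z_{i,j}$ obey the same rule.

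Let $f_i=\sum_{\alpha\in\FF_{n_i}^+}a_{i,\alpha}Z_\alpha$ be \emph{positive regular} power series: the coefficients are nonnegative, the constant term vanishes, and the linear coefficients are nonzero. For a cross-commuting tuple, consider the commuting completely positive maps
$$
\Phi_{i,T}(X)=\sum_\alpha a_{i,\alpha}T_\alpha XT_\alpha^*,\qquad \Phi_T=(\Phi_{1,T},\ldots,\Phi_{k,T}),
$$
provided the series converge weakly. For commuting maps $\varphi=(\varphi_1,\ldots,\varphi_k)$, we abbreviate $\prod_i(\id-\varphi_i)^{p_i}$ to $(\id-\varphi)^{\pp}$, and we set $\Delta_T^\pp=(\id-\Phi_T)^\pp$. The \emph{polydomain} $\Dom(\cH)$ consists of the cross-commuting tuples with $\Delta_T^\pp(I)\ge0$ for $0\le\pp\le\mm$. Such a tuple is \emph{pure} if $\prod_i(\id-\Phi_{i,T}^{s_i})(I)\to I$ strongly as $s_1,\ldots,s_k\to\infty$.

A left ideal $J$ of polynomials, or of the Hardy algebra $F^\infty(\Dom)$, determines a \emph{variety}
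$$
\cV_J(\cH)=\{T\in\Dom(\cH):\ g(T)=0\text{ for all }g\in J\}
$$
and a \emph{universal model} $S$, whose construction is recalled in Section 1. Let $\cS=\operatorname{span}\{S_\alpha S_\beta^*\}$. The main theorem of Popescu's paper \cite{Po-var}, stated there as Theorems 1.3 and 1.4, concerns unital completely positive maps $\Psi$ such that
\begin{equation}\tag{$*$}\label{her}
\Psi(S_\alpha S_\beta^*)=T_\alpha T_\beta^*,\qquad\alpha,\beta\in\FF.
\end{equation}
It makes two assertions about an arbitrary tuple $T$.
\begin{enumerate}
\item[(A)] {\it If $J$ is a $w^*$-closed left ideal of $F^\infty(\Dom)$, then $T$ is a pure element of $\cV_J(\cH)$ exactly when there is a $w^*$-continuous such map on the $w^*$-closure of $\cS$.}
\item[(B)] {\it If the $f_i$ are polynomials and $J$ is generated by homogeneous polynomials, then $T\in\cV_J(\cH)$ exactly when there is such a map on the norm closure of $\cS$.}
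\end{enumerate}
Our purpose is to prove (A) and (B) directly from the definitions, quoting only textbook facts about completely positive maps.

The proof in \cite{Po-var} imports three results from \cite{Po-poly}: a formula for $K^*K$, where $K$ is the Berezin kernel; the $F^\infty(\Dom)$-functional calculus; and the assertion that the polydomain is \emph{radial}, that is, stable under $T\mapsto rT$ for $0<r<1$. In Section 1, we obtain the first from one telescoping sum and replace the second by Poisson summation.

In Section 2, we prove (A) and (B) without the third. This is necessary, since radiality fails in general (Example \ref{example}), so that the original argument for (B) has a gap. We know of no earlier complete proof of (B) in the stated generality. The idea is that, although $(\id-\varphi)^{\mm}$ is not monotone in the positive maps $\varphi$, its inverse is. If the $f_i$ have degree at most $d$, then
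$$
t^d\Phi_{i,T}\le\Phi_{i,\sqrt t\,T}\le t\Phi_{i,T},\qquad0<t<1.
$$
Comparing the three resolvents gives a completely positive map that accounts for a fixed fraction of the identity and leaves a remainder of the same kind. A geometric series then gives $\Psi$.

In Section 3, we deduce the dilation theorem \cite[Theorem 5.5]{Po-var} and the results on characteristic functions \cite[Theorems 6.2, 6.3, 6.5]{Po-var}. We make no claim about the other statements of \cite{Po-var} that involve the Berezin transform at $rT$, such as its Proposition 1.5. All references to Popescu's papers are to their arXiv versions.

The models and kernels are due to Popescu \cite{Po-Ber,Po-poly,Po-var}; in \cite{Po-Ber}, which treats $k=1$, radiality appears as a hypothesis. The closest work to ours is \cite{Po-sim}, from which we take the cone $\cC(T)$ and the kernels built from an arbitrary positive operator. The identity in Lemma \ref{sum} is \cite[Theorem 1.3]{Po-sim}, and our proof shortens the telescoping argument given there. The binomial expansion \eqref{binom} is familiar from the theory of hypercontractions begun by Agler \cite{Ag}, and for $d=1$ our proof of (B) reduces to the usual radial one. Removing a fixed fraction and iterating is the device behind the open mapping theorem; it was recently applied to completely positive maps, for another purpose, in \cite[Appendix C]{LMT}. The new ingredient is Lemma \ref{resolvent}. In Section 3, the passage from $\Psi$ to a dilation follows \cite{Arv,Po-var}, and the use of a kernel to factor a positive operator follows \cite{Po-var}; compare also the observability operators of \cite{BB}.

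\section{Universal models and Berezin kernels}

This section contains the construction of the universal model and the two properties of Berezin kernels that we need.

Define numbers $b_\alpha>0$ by the formal expansion
$$
b=\prod_{i=1}^k(1-f_i)^{-m_i}=\sum_{\alpha\in\FF}b_\alpha Z_\alpha.
$$
The space $\ell^2(\FF)$, with orthonormal basis $\{e_\alpha\}$, is a tensor product of full Fock spaces. We write $1$ for the basis vector of the empty word and $P_\CC$ for the projection onto $\CC1$. Put
$$
W_\alpha e_\beta=(b_\beta/b_{\alpha\beta})^{1/2}e_{\alpha\beta}.
$$
Since $(1-f_i)b$ has nonnegative coefficients, $a_{i,\gamma}b_\beta\le b_{\gamma\beta}$ for each generator $\gamma$ of $\FF_{n_i}^+$. Thus $W$ is a cross-commuting tuple of bounded operators. The Hardy algebra $F^\infty(\Dom)$ is the weakly closed unital algebra it generates. We identify a polynomial $g$ with $g(W)$.

For $g\in F^\infty(\Dom)$, write $g1=\sum c_\alpha W_\alpha1$ and $g_n=\sum_{|\alpha|=n}c_\alpha Z_\alpha$. As in \cite{Po-var}, evaluation at a tuple means
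$$
g(rT)=\sum_{n\ge0}r^ng_n(T)\quad(0<r<1),\qquad g(T)=\text{SOT-}\lim_{r\to1}g(rT),
$$
whenever the series converges in norm and the limit exists. Let $U_ze_\alpha=z^{|\alpha|}e_\alpha$ for $|z|=1$. The $n$th Fourier coefficient of the strongly continuous function $z\mapsto U_zgU_z^*$ is $g_n(W)$ for $n\ge0$, and $0$ for $n<0$. Indeed, this is clear for polynomials, and the matrix entries on both sides depend weakly continuously on $g$. So $g(rW)$ is a Poisson mean of this function, and
\begin{equation}\label{poisson}
\|g(rW)\|\le\|g\|,\qquad g(rW)\to g\ \text{ strongly}.
\end{equation}

From now on, $J$ is a left ideal in the polynomial algebra, in its norm closure, or in $F^\infty(\Dom)$. The space
$$
\cN_J=\bigcap_{g\in J}\ker g^*\subset\ell^2(\FF)
$$
is invariant under every $W_\alpha^*$. As in \cite{Po-var}, it is assumed to be nonzero. The universal model is the cross-commuting tuple $S_{i,j}=P_{\cN_J}W_{i,j}|_{\cN_J}$.

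\begin{lemma}\label{model}
The tuple $S$ belongs to $\cV_J(\cN_J)$, $\Delta_S^\mm(I)=P_{\cN_J}P_\CC|_{\cN_J}$, and $\Phi_{i,S}^s(I)\to0$ strongly as $s\to\infty$, for each $i$.
\end{lemma}

\begin{proof}
The vector $W_\alpha W_\alpha^*e_\gamma$ equals $(b_\beta/b_\gamma)e_\gamma$ if $\gamma=\alpha\beta$, and is zero if there is no such $\beta$. Hence, for any formal series $u=\sum u_\alpha Z_\alpha$,
$$
\sum_\alpha u_\alpha W_\alpha W_\alpha^*e_\gamma=\frac{(ub)_\gamma}{b_\gamma}\,e_\gamma.
$$
The choice $u=f_i$ gives $\Phi_{i,W}(I)\le I$. The choice $u=\prod_i(1-f_i)^{p_i}$ gives $\Delta_W^\pp(I)\ge0$ for $\pp\le\mm$, and $\Delta_W^\mm(I)=P_\CC$. The choice $u=f_i^s$ gives $\Phi_{i,W}^s(I)e_\gamma=0$ for $s>|\gamma|$. These facts pass to $S$ by compression, because $S_\alpha S_\beta^*=P_{\cN_J}W_\alpha W_\beta^*|_{\cN_J}$. By \eqref{poisson}, we also have $g(S)=P_{\cN_J}g|_{\cN_J}=0$ for $g\in J$.
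\end{proof}

For $T\in\Dom(\cH)$, let
$$
\cC(T)=\{X\in B(\cH):\ \Delta_T^\pp(X)\ge0\text{ for }0\le\pp\le\mm\}.
$$
This is a cone of positive operators containing $I$.

\begin{lemma}\label{sum}
If $X\in\cC(T)$, then
\begin{equation}\label{gram}
\sum_\alpha b_\alpha T_\alpha\Delta_T^\mm(X)T_\alpha^*=\lim_{s_1,\ldots,s_k\to\infty}\ \prod_{i=1}^k(\id-\Phi_{i,T}^{s_i})(X)\le X,
\end{equation}
where the limit is that of an increasing net of positive operators. Equality holds if $\Phi_{i,T}^s(I)\to0$ strongly for each $i$; in that case $T$ is pure.
\end{lemma}

\begin{proof}
We drop the subscript $T$ and write $\Sigma_i=\sum_{s\ge0}\Phi_i^s$. Let $0\le\pp\le\mm$ with $p_i\ge1$, and obtain $\pp'$ by lowering $p_i$ by one. Then
$$
\sum_{s<N}\Phi_i^s\Delta^\pp(X)=\Delta^{\pp'}(X)-\Phi_i^N\Delta^{\pp'}(X).
$$
So the series $\Sigma_i\Delta^\pp(X)$ converges strongly, with sum at most $\Delta^{\pp'}(X)$. If $p_i\ge2$, the sum equals $\Delta^{\pp'}(X)$, because the remainder is the $N$th term of the convergent series $\Sigma_i\Delta^{\pp'}(X)$. The same equality holds for $p_i=1$ if $\Phi_i^N(I)\to0$.

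Series of positive operators can be rearranged freely, so the left side of \eqref{gram} is
$$
\Sigma_1\cdots\Sigma_k\,\Sigma_1^{m_1-1}\cdots\Sigma_k^{m_k-1}\Delta^\mm(X)=\Sigma_1\cdots\Sigma_k\,\Delta^{(1,\ldots,1)}(X)\le X,
$$
with equality in the stated case. The rectangular partial sums of the middle expression are the operators $\prod_i(\id-\Phi_i^{s_i})(X)$.
\end{proof}

In the next statement, the tuple $A$ is not required to lie in the polydomain.

\begin{proposition}\label{kernel}
Let $A$ be a cross-commuting tuple on $\cH$, let $R\ge0$, and suppose that $Y=\sum_\alpha b_\alpha A_\alpha RA_\alpha^*$ converges weakly. Define the Berezin kernel
$$
K=K_{A,R}:\cH\to\ell^2(\FF)\otimes\overline{\ran R},\qquad Kh=\sum_\alpha b_\alpha^{1/2}e_\alpha\otimes R^{1/2}A_\alpha^*h.
$$
\begin{enumerate}
\item[(i)] We have $K^*K=Y$, and $K^*(g\otimes I)=g(A)K^*$ whenever $g(A)$ is defined.
\item[(ii)] If $g(A)=0$ for all $g\in J$, then $K$ maps into $\cN_J\otimes\overline{\ran R}$ and $KA_\alpha^*=(S_\alpha^*\otimes I)K$. The Berezin transform ${\bf B}_{A,R}[x]=K^*(x\otimes I)K$ is then a $w^*$-continuous completely positive map on $B(\cN_J)$, and
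$$
{\bf B}_{A,R}[S_\alpha S_\beta^*]=A_\alpha YA_\beta^*.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
By definition, $\|Kh\|^2=\langle Yh,h\rangle$ and $K^*(W_\alpha1\otimes y)=A_\alpha R^{1/2}y$. This proves (i) for polynomials. It follows that $K^*(g(rW)\otimes I)=g(rA)K^*$, and \eqref{poisson} gives the general case. Under the hypothesis of (ii), we get $(g^*\otimes I)K=0$ for all $g\in J$, which is the assertion about the range. The rest follows from (i) and $S_\alpha^*=W_\alpha^*|_{\cN_J}$.
\end{proof}

For $T\in\Dom(\cH)$, let $K_T$ be the kernel with $A=T$ and $R=\Delta_T^\mm(I)$. By Lemma \ref{sum}, it is a contraction, and it is an isometry exactly when $T$ is pure. In that case $g(rT)=K_T^*(g(rW)\otimes I)K_T$, so $g(T)$ is defined for every $g\in F^\infty(\Dom)$.

\section{Noncommutative varieties and completely positive maps}

We now prove (A) and (B). We use the following standard facts about a unital $C^*$-algebra $\mathfrak A$; see \cite[Chapters 3, 4 and 7]{Pa}.
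\begin{enumerate}
\item[(F1)] (Arveson, Stinespring.) A unital completely positive map from an operator system in $\mathfrak A$ into $B(\cH)$ has the form $x\mapsto P_\cH\rho(x)|_\cH$, where $\rho$ is a unital $*$-representation of $\mathfrak A$ having $\cH$ as a cyclic subspace.
\item[(F2)] A completely positive map $\Psi:\mathfrak A\to B(\cH)$ has norm $\|\Psi(I)\|$. A bounded net of such maps has a subnet converging pointwise, in the weak operator topology, to a completely positive map.
\end{enumerate}

\begin{lemma}\label{coinv}
Let $T$ be a tuple and $\Psi$ a unital completely positive map on $\cS$ satisfying \eqref{her}. If $\rho$ is the representation of the unital $C^*$-algebra $C^*(S)$ given by {\rm(F1)}, then $\rho(S_\alpha)^*h=T_\alpha^*h$ for all $h\in\cH$. In particular, $T$ is cross-commuting.
\end{lemma}

\begin{proof}
By \eqref{her}, the vector $\rho(S_\alpha)^*h$ has norm $\|T_\alpha^*h\|$, and its projection onto $\cH$ is $T_\alpha^*h$.
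\end{proof}

\begin{theorem}\label{pure}
Let $J$ be a $w^*$-closed left ideal of $F^\infty(\Dom)$. A tuple $T$ is a pure element of $\cV_J(\cH)$ if and only if \eqref{her} holds for some $w^*$-continuous unital completely positive map $\Psi:\overline{\cS}^{\,w^*}\to B(\cH)$.
\end{theorem}

\begin{proof}
If $T\in\cV_J(\cH)$ is pure, then $K_T^*K_T=I$, and Proposition \ref{kernel}(ii) supplies $\Psi$.

Conversely, suppose that $\Psi$ is given. By Lemma \ref{coinv}, $T$ is cross-commuting. Applying $\Psi$ to the bounded increasing partial sums of the defining series, we obtain
\begin{equation}\label{transfer}
\Psi\big(\Phi_{1,S}^{s_1}\cdots\Phi_{k,S}^{s_k}(I)\big)=\Phi_{1,T}^{s_1}\cdots\Phi_{k,T}^{s_k}(I),\qquad s_1,\ldots,s_k\ge0.
\end{equation}
Lemma \ref{model} now gives $\Delta_T^\pp(I)=\Psi(\Delta_S^\pp(I))\ge0$ for $0\le\pp\le\mm$, and $\Phi_{i,T}^s(I)\downarrow0$. So $T$ is a pure element of $\Dom(\cH)$, and $g(T)$ is defined for $g\in J$. Since $g(rS)\to0$ boundedly and strongly, $g(rT)=\Psi(g(rS))\to0$ weakly. Hence $g(T)=0$.
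\end{proof}

The next lemma is the key to (B). We write $|\pp|=p_1+\cdots+p_k$. For linear maps on $B(\cH)$, the notation $\varphi\le\psi$ means that $\psi-\varphi$ is a positive map.

\begin{lemma}\label{resolvent}
Suppose that the $f_i$ are polynomials of degree at most $d$, and set $c=d^{-|\mm|}$. Let $T\in\Dom(\cH)$ and $X\in\cC(T)$. For $0<t<1$, put
$$
R_t=(\id-t\Phi_T)^\mm(X),\qquad Y_t=(\id-\Phi_{\sqrt t\,T})^{-\mm}(R_t).
$$
Then $R_t\ge0$, $cX\le Y_t\le X$, and
\begin{equation}\label{upper}
(\id-\Phi_{\sqrt t\,T})^\pp(Y_t)\le(\id-t\Phi_T)^\pp(X),\qquad0\le\pp\le\mm.
\end{equation}
\end{lemma}

\begin{proof}
Expanding the factors $\id-t\Phi_{i,T}=(1-t)\id+t(\id-\Phi_{i,T})$ gives
\begin{equation}\label{binom}
R_t=\sum_{0\le\pp\le\mm}\binom{m_1}{p_1}\cdots\binom{m_k}{p_k}(1-t)^{|\mm|-|\pp|}\,t^{|\pp|}\,\Delta_T^\pp(X)\ge0.
\end{equation}
Since $1-t^d\le d(1-t)$ and $t^d\le t$, this also shows that $R_t\ge cR_{t^d}$.

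The words occurring in $f_i$ have lengths between $1$ and $d$. Therefore $t^d\Phi_{i,T}\le\Phi_{i,\sqrt t\,T}\le t\Phi_{i,T}$, and all three maps have norm at most $t$. Sums and compositions preserve inequalities between positive maps, so the Neumann series give
$$
0\le(\id-t^d\Phi_T)^{-\pp}\le(\id-\Phi_{\sqrt t\,T})^{-\pp}\le(\id-t\Phi_T)^{-\pp},\qquad\pp\ge0.
$$
The last inequality, with $\mm-\pp$ in place of $\pp$ and evaluated at $R_t$, is \eqref{upper}. The case $\pp=0$ of \eqref{upper} is $Y_t\le X$. The first two inequalities give
\[
Y_t\ge(\id-t^d\Phi_T)^{-\mm}(R_t)\ge c\,(\id-t^d\Phi_T)^{-\mm}(R_{t^d})=cX.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Suppose that the $f_i$ are polynomials and that $J$ is a left ideal of polynomials with homogeneous generators. A tuple $T$ belongs to $\cV_J(\cH)$ if and only if \eqref{her} holds for some unital completely positive map $\Psi:\overline\cS\to B(\cH)$.
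\end{theorem}

\begin{proof}
If $\Psi$ exists, then $T$ is cross-commuting by Lemma \ref{coinv}, and \eqref{transfer} holds because the sums are finite. Thus $\Delta_T^\pp(I)=\Psi(\Delta_S^\pp(I))\ge0$ for $0\le\pp\le\mm$, and $g(T)=\Psi(g(S))=0$ for $g\in J$.

Now let $T\in\cV_J(\cH)$, take any $X\in\cC(T)$, and use the notation of Lemma \ref{resolvent}. By homogeneity, $g(\sqrt t\,T)=0$ for all $g\in J$. The Neumann series for $Y_t$ is $\sum_\alpha b_\alpha t^{|\alpha|}T_\alpha R_tT_\alpha^*$. Proposition \ref{kernel} therefore gives completely positive maps on $B(\cN_J)$, of norm $\|Y_t\|\le\|X\|$, with
$$
{\bf B}_{\sqrt t\,T,R_t}[S_\alpha S_\beta^*]=t^{(|\alpha|+|\beta|)/2}\,T_\alpha Y_tT_\beta^*.
$$
Let $\Psi_X$ be a cluster point of these maps as $t\to1$, as in (F2), and put $Y=\Psi_X(I)$. Along a subnet, $Y_t\to Y$ weakly. Hence
$$
\Psi_X(S_\alpha S_\beta^*)=T_\alpha YT_\beta^*,\qquad cX\le Y\le X.
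$$
Both maps appearing in \eqref{upper} converge in norm to $\Delta_T^\pp$, which is weakly continuous. So $\Delta_T^\pp(Y)\le\Delta_T^\pp(X)$ for $0\le\pp\le\mm$. We have shown that
$$
X-\Psi_X(I)\in\cC(T),\qquad X-\Psi_X(I)\le(1-c)X.
$$

Define $X_0=I$ and $X_{n+1}=X_n-\Psi_{X_n}(I)$. Then $\|\Psi_{X_n}\|\le\|X_n\|\le(1-c)^n$ for $n\ge1$. Thus $\Psi=\sum_{n\ge0}\Psi_{X_n}$ converges in norm to a completely positive map on $B(\cN_J)$, and
$$
\Psi(S_\alpha S_\beta^*)=\sum_{n\ge0}T_\alpha(X_n-X_{n+1})T_\beta^*=T_\alpha T_\beta^*.
$$
Taking $\alpha$ and $\beta$ empty shows that $\Psi$ is unital.
\end{proof}

The proof in \cite{Po-var} uses instead the kernel $K_{rT}$, whose definition requires $\Delta_{rT}^\mm(I)\ge0$. This inequality can fail for all $r<1$ close to $1$.

\begin{example}\label{example}
Let $k=1$, $n_1=m_1=2$, and
$$
f=\tfrac12Z_1+Z_2+\tfrac12Z_1Z_2,\qquad
T_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
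T_2=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
$$
Then $\Phi_{\sqrt t\,T}(\diag(x,y))=\diag\big(\tfrac12ty+\tfrac12t^2x,\ tx\big)$. In particular $\Phi_T(I)=I$, so $T\in{\bf D}_f^2(\CC^2)$. On the other hand,
$$
\Delta^1_{\sqrt t\,T}(I)=(1-t)\diag\big(1+\tfrac t2,\ 1\big),
$$
so the second diagonal entry of $\Delta^2_{\sqrt t\,T}(I)$ is $(1-t)(1-t-\frac12t^2)$. This is negative for $\sqrt3-1<t<1$. Hence ${\bf D}_f^2(\CC^2)$ is not radial, contrary to \cite[Theorem 1.4]{Po-poly}. The argument given there interchanges $\Phi_{i,T}$ and $\Phi_{i,rT}$. That is legitimate if $f_i$ is homogeneous or if $T_{i,1},\ldots,T_{i,n_i}$ commute, but not in general.
\end{example}

\section{Dilations and characteristic functions}

We conclude by deriving the model theory of \cite{Po-var} from the preceding results. For $T\in\cV_J(\cH)$, put $\cD=\overline{\ran\Delta_T^\mm(I)}$. We need one more standard fact \cite[Sections 1.3 and 1.4]{Arv-book}.
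\begin{enumerate}
\item[(F3)] If a $C^*$-algebra of operators contains the compact operators, then each of its $*$-representations is unitarily equivalent to the direct sum of a multiple of the identity representation and a representation vanishing on the compact operators.
\end{enumerate}

\begin{theorem}
Under the hypotheses of Theorem \ref{main}, let $T\in\cV_J(\cH)$. Then $C^*(S)$ contains the compact operators and has a $*$-representation $\pi$ on a separable space $\cK_\pi$ with the following properties.
\begin{enumerate}
\item[(i)] $\pi$ vanishes on the compact operators, and $\Delta_{\pi(S)}^{(1,\ldots,1)}(I)=0$.
\item[(ii)] $\cH$ embeds in $(\cN_J\otimes\cD)\oplus\cK_\pi$ as a cyclic subspace for the representation $\rho(x)=(x\otimes I)\oplus\pi(x)$, and $T_{i,j}^*=\rho(S_{i,j})^*|_\cH$.
\end{enumerate}
\end{theorem}

\begin{proof}
As $J$ is homogeneous and $\cN_J\ne\{0\}$, no element of $J$ has a nonzero constant term. So $1\in\cN_J$, and $P=\Delta_S^\mm(I)\in C^*(S)$ is the projection onto $\CC1$. The vectors $S_\alpha1$ span a dense subspace of $\cN_J$, so the operators $S_\alpha PS_\beta^*$ span a dense subspace of the compact operators.

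Take $\rho$ from Theorem \ref{main} and Lemma \ref{coinv}. It acts on a separable space, since $\cH$ is cyclic. By (F3), we may write $\rho(x)=(x\otimes I_\cG)\oplus\pi(x)$. The tuple $\pi(S)$ lies in the polydomain and $\Delta_{\pi(S)}^\mm(I)=\pi(P)=0$, so Lemma \ref{sum} gives (i).

It remains to identify $\cG$. The operator $E=\rho(P)|_\cH:\cH\to1\otimes\cG$ satisfies $E^*E=\Psi(P)=\Delta_T^\mm(I)$. If $1\otimes y\perp\ran E$, then $1\otimes y\perp\cH$. Since $\cH^\perp$ is invariant under each $\rho(S_\alpha)$, the reducing subspace $\cN_J\otimes y$ is orthogonal to $\cH$, and cyclicity forces $y=0$. Thus $E$ has dense range, and its polar decomposition identifies $\cD$ with $\cG$.
\end{proof}

We return to arbitrary $f_i$ and $J$ as in Section 1. A kernel covered by Proposition \ref{kernel}(ii) will be regarded as an operator into $\cN_J\otimes\overline{\ran R}$. An operator $\Theta:\cN_J\otimes\cE\to\cN_J\otimes\cD$ is \emph{multi-analytic} if it intertwines the operators $S_{i,j}\otimes I$. Following \cite{Po-var}, an element $T\in\cV_J(\cH)$ \emph{admits a characteristic function} if
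$$
G=I-K_TK_T^*\in B(\cN_J\otimes\cD)
$$
equals $\Theta\Theta^*$ for some multi-analytic $\Theta$.

\begin{theorem}
An element $T\in\cV_J(\cH)$ admits a characteristic function if and only if $\Delta_{S\otimes I}^\pp(G)\ge0$ for $0\le\pp\le\mm$. In that case one may take
$$
\Theta_T=K_{S\otimes I,R}^*,\qquad\text{where }R=\Delta_{S\otimes I}^\mm(G).
$$
\end{theorem}

\begin{proof}
If $G=\Theta\Theta^*$, then $\Delta_{S\otimes I}^\pp(G)=\Theta(\Delta_S^\pp(I)\otimes I)\Theta^*\ge0$. Conversely, if $G\in\cC(S\otimes I)$, then Lemmas \ref{model} and \ref{sum} give $\sum_\alpha b_\alpha(S_\alpha\otimes I)R(S_\alpha\otimes I)^*=G$. By Proposition \ref{kernel}, $\Theta_T$ is multi-analytic and $\Theta_T\Theta_T^*=G$.
\end{proof}

Two multi-analytic operators \emph{coincide} if $\Theta'(I\otimes\tau_1)=(I\otimes\tau_2)\Theta$ for some unitaries $\tau_1,\tau_2$. In this sense $\Theta_T$ coincides with the characteristic function of \cite{Po-var}. The latter is $G^{1/2}K_M^*$, where $M$ is the tuple on $\overline{\ran G}$ determined by $G^{1/2}M_\alpha=(S_\alpha\otimes I)G^{1/2}$. It sends $P_{\cN_J}W_\alpha1\otimes y$ to $(S_\alpha\otimes I)Cy$, where $C=G^{1/2}\Delta_M^\mm(I)^{1/2}$. Since $C$ is injective on $\overline{\ran\Delta_M^\mm(I)}$ and $CC^*=R$, we have $C=R^{1/2}\tau$ for a unitary $\tau$ from that space onto $\overline{\ran R}$. Hence $G^{1/2}K_M^*=\Theta_T(I\otimes\tau)$.

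The tuple $T$ is \emph{completely non-coisometric} if $h=0$ is the only vector with $\langle\prod_i(\id-\Phi_{i,T}^{s_i})(I)h,h\rangle=0$ for all $s_1,\ldots,s_k\in\NN$. By Lemma \ref{sum}, this says that $K_T$ is injective.

\begin{theorem}
Let $T\in\cV_J(\cH)$ and $T'\in\cV_J(\cH')$ be completely non-coisometric and admit characteristic functions.
\begin{enumerate}
\item[(i)] $T$ and $T'$ are unitarily equivalent if and only if $\Theta_T$ and $\Theta_{T'}$ coincide.
\item[(ii)] Put $D_\Theta=(I-\Theta_T^*\Theta_T)^{1/2}$ and
$$
\HH=\big[(\cN_J\otimes\cD)\oplus\overline{\ran D_\Theta}\,\big]\ominus\ran\begin{bmatrix}\Theta_T\\ D_\Theta\end{bmatrix},
$$
and let $L:\HH\to\cN_J\otimes\cD$ be the first coordinate map. The equations $L\TT_{i,j}^*=(S_{i,j}^*\otimes I)L$ define a unique tuple $\TT$ on $\HH$, and it is unitarily equivalent to $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
By polar decomposition, injective operators $K,K'$ with $KK^*=K'K'^*$ satisfy $K=K'U$ for a unitary $U$. We use this twice.

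If the characteristic functions coincide, it applies to $(I\otimes\tau_2)K_T$ and $K_{T'}$. The resulting unitary satisfies
$$
K_{T'}UT_\alpha^*=(S_\alpha^*\otimes I)K_{T'}U=K_{T'}(T'_\alpha)^*U,
$$
so $UT_\alpha^*=(T'_\alpha)^*U$. Conversely, a unitary equivalence restricts to a unitary $\tau_2:\cD\to\cD'$. Then $I\otimes\tau_2$ carries $G$ and $R$ to $G'$ and $R'$, and its restriction to $\overline{\ran R}$ serves as $\tau_1$. This proves (i).

The column operator in (ii) is an isometry, so $LL^*=I-\Theta_T\Theta_T^*=K_TK_T^*$. Moreover, $L$ is injective: if $0\oplus y\in\HH$, then $y\perp\ran D_\Theta$, so $y=0$. Hence $K_T=LU$ for a unitary $U:\cH\to\HH$. The tuple $\TT=UTU^*$ solves the stated equations, and the injectivity of $L$ gives uniqueness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} J.~Agler, \emph{Hypercontractions and subnormality}, J. Operator Theory \textbf{13} (1985), 203--217.

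\bibitem{Arv-book} W.~Arveson, \emph{An invitation to $C^*$-algebras}, Graduate Texts in Mathematics 39, Springer, 1976.

\bibitem{Arv} W.~Arveson, \emph{Subalgebras of $C^*$-algebras III: Multivariable operator theory}, Acta Math. \textbf{181} (1998), 159--228.

\bibitem{BB} J.~A.~Ball and V.~Bolotnikov, \emph{Hardy-space function theory, operator model theory, and dissipative linear systems: the multivariable, free-noncommutative, weighted Bergman-space setting}, arXiv:1906.02814.

\bibitem{LMT} S.~Luo, S.~McCullough and G.~Tsikalas, \emph{Beurling criteria for reproducing kernels}, arXiv:2607.25088.

\bibitem{Pa} V.~I.~Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

\bibitem{Po-Ber} G.~Popescu, \emph{Noncommutative Berezin transforms and model theory}, arXiv:0704.3387.

\bibitem{Po-poly} G.~Popescu, \emph{Berezin transforms on noncommutative polydomains}, Trans. Amer. Math. Soc. \textbf{368} (2016), 4357--4416; arXiv:1304.8043.

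\bibitem{Po-var} G.~Popescu, \emph{Berezin transforms on noncommutative varieties in polydomains}, arXiv:1305.7159.

\bibitem{Po-sim} G.~Popescu, \emph{Similarity problems in noncommutative polydomains}, arXiv:1412.1672.

\end{thebibliography}

\end{document}
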